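\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\NP{$\mathsf{NP}$}
\newcommand\Z{\mathbb{Z}}

\title{Stamp Foldings of Minimum Total Crease Width\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How should a strip of stamps with prescribed mountain and valley creases be
folded so that the creases wrap around as few layers of paper as possible, in
total? Uehara asked in 2010 whether this problem is \NP-hard. Its two closest
relatives, in which the widest crease is minimized or the creases are unequally
spaced, have since been proved \NP-hard, but the original question has remained
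open. We settle it by an exact formula: the minimum total crease width is the
least cost of approximating the winding numbers of the creases by a step
function, with a charge for each error and for each step. The formula yields a
linear-time algorithm that constructs an optimal folding, even if the stamps have
different thicknesses. We also give a quadratic-time algorithm for strips with
some creases left unassigned, and a linear-time algorithm for closed strips, that
is, for single-vertex origami with equal angles.
\end{abstract}

\section{Introduction}

Folding a strip of stamps onto a single stamp is one of the oldest problems in the
mathematics of paper folding~\cite{Koehler,Lunnon}. Prescribing which creases are
mountains and which are valleys does not determine the result: a typical
assignment is consistent with exponentially many orders of the
layers~\cite{Uehara11}. For paper of positive thickness these orders are not
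equally good, because a crease uses up paper in proportion to the number of layers
that it wraps around~\cite{Gallivan}.

To measure this effect, Uehara~\cite{Uehara10} considered the number of stamps that
lie between the two stamps joined by a crease. This number is now called the
\emph{width} of the crease. He asked whether it is \NP-hard to find, for a given
assignment, a folding that minimizes the maximum width, or one that minimizes the
sum of the widths. Umesato, Saitoh, Uehara, Ito, and Okamoto~\cite{Umesato} proved
that the first problem is \NP-hard. For the second they gave an algorithm that is
fixed-parameter tractable in the optimal value. Demaine et al.~\cite{Thickness}
then proved that minimizing the total width is \NP-hard when the creases may be
unequally spaced. The equally spaced case of total width is the one entry marked
open in their table of results, and it is the subject of this paper.

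\subsection{New Results}

We show that a folding of minimum total crease width can be found in linear time;
see Table~\ref{tbl:results}. To our knowledge no polynomial-time algorithm was
previously known.

\begin{table}[t]
\centering
\def\arraystretch{1.3}
\begin{tabular}{r|cc}
& Equally spaced creases & Arbitrary creases\\
\hline
Maximum crease width & \NP-hard~\cite{Umesato} & \NP-hard~\cite{Umesato}\\
Total crease width & Linear time (new) & \NP-hard~\cite{Thickness}
\end{tabular}
\caption{Complexity of minimizing crease width for a given assignment}
\label{tbl:results}
\end{table}

The algorithm rests on a formula for the optimum. Number the creases $1,\dots,n$.
Write $s_i=+1$ if crease $i$ is a valley and $s_i=-1$ if it is a mountain, and let
\[
r_i=s_1+\dots+s_{i-1}+\frac{s_i-1}{2}.
\]
The integer $r_i$ records how far the paper has wound by the time it reaches
crease~$i$. We prove in Theorem~\ref{thm:formula} that the minimum total crease
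width equals
\begin{equation}
\label{eq:unit}
\min_{f\in\Z^n}\ \left(\,2\sum_{i=1}^{n}|r_i-f_i|
 \;+\;\sum_{u=1}^{n-1}\min(u,n-u)\,|f_{u+1}-f_u|\right).
\end{equation}
The constant pieces of an optimal $f$ divide the strip into blocks. The first sum
pays for folding each block separately, and the second pays for tucking the blocks
into one another. The main point is that the choices made inside a block do not
compete: every block has one folding that is best for all of its stamps at once.
Figure~\ref{fig:example} shows an example.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.4cm,baseline=(current bounding box.center)]
\draw[thick] (0,8)--(1,8)--(1,9)--(-2,9)--(-2,7)--(1,7)--(1,6)--(-3,6)--(-3,3)
 --(1,3)--(1,4)--(-1,4)--(-1,5)--(3,5)--(3,2)--(-1,2)--(-1,1)--(1,1)--(1,0)--(0,0);
\fill (0,8) circle (2pt);
\foreach \j/\h in {9/0,8/1,7/2,4/3,5/4,6/5,3/6,2/7,0/8,1/9}
 \node at (4,\h) {\scriptsize $\j$};
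\end{tikzpicture}
\qquad
\begin{tabular}{r|ccccccccc}
crease $i$ &1&2&3&4&5&6&7&8&9\\
\hline
assignment &V&V&M&V&V&M&M&V&M\\
$r_i$ &0&1&1&1&2&2&1&1&1\\
optimal $f_i$ &0&1&1&1&1&1&1&1&1\\
width &0&1&0&2&0&0&2&0&0
\end{tabular}
\caption{An optimal folding of stamps $0,\dots,9$, seen from the side. Its total
crease width is $5$. In formula~\eqref{eq:unit}, the two errors of $f$ cost $4$
and its one step costs $1$.}
\label{fig:example}
\end{figure}

We prove the formula for stamps of arbitrary positive thicknesses, which only
changes its coefficients. It has three further consequences. If only some creases
are assigned, the best completion of the assignment and its best folding can be
found in quadratic time (Theorem~\ref{thm:partial}). For unit thickness, the
optimum is exactly $\lfloor n^2/4\rfloor$ in the worst case and $\Theta(n^{3/2})$
on average (Corollary~\ref{cor:size}), so the parameter of the earlier algorithm
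is large on average. Finally, the same method solves the problem in linear time
for a strip whose ends are joined (Theorem~\ref{thm:closed}).

Our method counts the creases that pass each stamp, and this count does not control
the width of an individual crease. We leave open how well the maximum crease width
can be approximated in polynomial time.

\subsection{Related Work}

The papers cited above~\cite{Uehara10,Umesato,Thickness} are the closest earlier
work. We describe here one more variant of their problem, and the sources of two
ideas that we use.

\medskip\noindent
{\bf Other Thickness Problems.}
Hoshido, Kamata, Ansai, and Uehara~\cite{Hoshido} study equally spaced creases with
constraints on the widths of individual creases. For unequally spaced creases the
height of the folding is another natural measure. Minimizing it is \NP-hard but
fixed-parameter tractable~\cite{Thickness}. For equally spaced creases the height
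is the same in every folding.

\medskip\noindent
{\bf Turning Angles.}
The exterior angles of a simple polygon sum to $\pm2\pi$. Applied to a cross-section
of folded paper, this fact gives the standard proof of Maekawa's theorem on the
numbers of mountains and valleys at a vertex~\cite{Hull,DO}. Running sums of turns
like our $r_i$ are also familiar as spirality in orthogonal graph
drawing~\cite{Spirality}, and as Morse indices along a meander~\cite{FuscoRocha}.
We apply the same fact to the pieces into which a horizontal line cuts the folded
strip, in order to count how many creases the line must meet.

\medskip\noindent
{\bf Total Variation Denoising.}
Problem~\eqref{eq:unit} is an instance of weighted total variation denoising with an
$\ell_1$ data term. Polynomial-time algorithms for its one-dimensional case are
known~\cite{KPR,SWU}. We use the standard technique of splitting such a problem
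into one binary problem for each threshold; see Chan and Esedo\u{g}lu~\cite{CE} and
Darbon and Sigelle~\cite{DS}. Because our data change by at most one from each
term to the next, the binary problems have linear total size. We include the short
proof.

\section{Definitions}
\label{sec:defs}

A \emph{strip} consists of \emph{stamps} $0,1,\dots,n$ and \emph{creases}
$1,\dots,n$, where $n\ge1$ and crease $i$ joins stamps $i-1$ and $i$. The input
gives an \emph{assignment} $s\in\{+1,-1\}^n$ and a \emph{thickness} $\tau_j>0$ for
each stamp $j$. In Uehara's problem every $\tau_j$ is $1$. We write
$\tau[a,b]=\tau_a+\dots+\tau_b$, which is $0$ if $a>b$. The \emph{substrip} $[u,v]$
consists of the stamps $u,\dots,v$ and the creases $u+1,\dots,v$, with their
original indices. Our time bounds count arithmetic operations; for unit thickness
these involve only integers of $O(\log n)$ bits.

\subsection{Folded states and crease width}

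We hold stamp $0$ face up, with the odd creases on the right of the stack and the
even creases on the left. Let $h$ be a bijection from the stamps of $[u,v]$ to the
\emph{heights} $0,\dots,v-u$, and let $I_i$ be the closed interval with endpoints
$h(i-1)$ and $h(i)$. As usual~\cite{Koehler,Thickness}, $h$ is a \emph{folded
state} if
\begin{itemize}
\item[(F1)] for every crease $i$, the sign of $h(i)-h(i-1)$ is $(-1)^{i-1}s_i$; and
\item[(F2)] for any two creases $i,j$ of the same parity, $I_i$ and $I_j$ are
disjoint or nested.
\end{itemize}
Only the order of the stamps matters, so a folded state restricts to a folded state
of every substrip. Crease $i$ \emph{ascends} if $h(i)>h(i-1)$, and otherwise it
\emph{descends}. The top and bottom stamps are \emph{extreme}. A folded state of
$[u,v]$, with $u<v$, is \emph{end-to-end} if its two extreme stamps are $u$ and
$v$, in either order.

Crease $i$ \emph{covers} stamp $j$ if $h(j)$ is in the interior of $I_i$. The
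\emph{width} of a crease is the total thickness of the stamps that it covers. If
$c(j)$ denotes the number of creases that cover stamp $j$, then the \emph{total
width} of the folded state is
\[
W(h)=\sum_j \tau_j\,c(j).
\]

\subsection{Windings and blocks}

Let $\rho_0=0$ and $\rho_i=s_1+\dots+s_i$. The \emph{winding} of crease $i$ is
$r_i=\min(\rho_{i-1},\rho_i)$, which agrees with the formula in the introduction.
Thus the creases of winding $b$ are the steps that the walk $\rho$ takes between
$b$ and $b+1$, in either direction. We need three properties.
\begin{itemize}
\item[(W1)] $r_{i+1}-r_i=(s_i+s_{i+1})/2\in\{-1,0,1\}$.
\item[(W2)] Condition (F1) says exactly that the creases of even winding ascend and
the creases of odd winding descend. Indeed $\rho_i\equiv i\pmod 2$, so $r_i\equiv
i-1$ when $s_i=+1$ and $r_i\equiv i$ when $s_i=-1$.
\item[(W3)] If $i<j$ have winding $b$ and no crease between them does, then $i$ and
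$j$ have opposite parity. Indeed, between these two steps the walk stays on one
side of $b+\frac12$, so $\rho_{j-1}=\rho_i$.
\end{itemize}

A \emph{block} is a substrip $B=[u,v]$ with $u<v$ and $r_{u+1}=r_v$. This common
winding $b$ is its \emph{base}. The \emph{depth} of a stamp $j$ of $B$ is
\[
\delta_B(j)=\sum_i |r_i-b|,
\]
where the sum is over the one or two creases of $B$ incident to $j$. The two end
stamps of a block have depth zero. With $\alpha_i=\tau_{i-1}+\tau_i$, we have
\begin{equation}
\label{eq:blockcost}
\sum_{j=u}^{v}\tau_j\,\delta_B(j)=\sum_{i=u+1}^{v}\alpha_i\,|r_i-b|.
\end{equation}

\subsection{The side view}

We draw a folded state as a rectilinear path, as in Figure~\ref{fig:example}. Crease
$i$ is the vertical segment $\{x_i\}\times I_i$, where $x_i=(-1)^{i-1}|I_i|$ and
$|I_i|$ is the length of the interval. Stamp $j$ is the horizontal segment at
height $h(j)$ between its two creases. The two free ends are placed at $x=0$.

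This path is simple. Different stamps have different heights. Two creases on the
same side whose intervals meet are nested, by (F2), and so have different
$x$-coordinates. If crease $i$ covers stamp $j$, then the end of $j$ on that side
either is free or belongs to a crease nested strictly inside $i$, so $j$ does not
reach~$i$.

By (F1), the path turns through the angle $s_i\pi/2$ at each end of crease $i$,
where left turns are positive. Hence, by (W1), the total turning of the path from
an interior point of crease $i$ to an interior point of a later crease $j$ is
$(r_j-r_i)\pi$.

\section{Folding a Single Block}
\label{sec:block}

In this section we show that the substrips with end-to-end states are exactly the
blocks, and that one such state minimizes $c(j)$ for all stamps $j$ simultaneously.
We begin with the creases that meet one horizontal line.

\begin{lemma}
\label{lem:line}
Let $h$ be an end-to-end state of $[u,v]$. Then $[u,v]$ is a block. If its base is
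$b$, and a horizontal line that contains no stamp crosses a crease $i$, then that
line crosses at least $2|r_i-b|+1$ creases.
\end{lemma}

\begin{proof}
Let $L$ be a horizontal line that passes between $u$ and $v$ and contains no stamp,
and let $i_1<\dots<i_k$ be the creases that it crosses.

The part of the path between its crossings with $L$ on creases $i_t$ and $i_{t+1}$
lies on one side of $L$. Together with a segment of $L$ it bounds a simple polygon.
The two corners of this polygon on $L$ are convex right angles, and they account
for half of its total turning of $\pm2\pi$. The remaining turning is $\pm\pi$, so
$|r_{i_{t+1}}-r_{i_t}|=1$.

Next let $P$ be the part of the path from the start of crease $u+1$ to the first
crossing with $L$. Suppose that $u$ is the bottom stamp; the other case is its
mirror image. Apart from its endpoints, $P$ lies strictly between the line $y=h(u)$
and $L$, and it begins and ends heading upward. Close $P$ by going far to the right
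along $L$, down to height $h(u)$, and back to the start. The result is a clockwise
simple polygon, and its four new corners are right turns. They account for all of
its turning, so $P$ has total turning zero, and $r_{i_1}=r_{u+1}$. The same argument
applied to the reversed path gives $r_{i_k}=r_v$.

If $L$ is chosen between stamp $v$ and its neighbor in the stack, then it crosses
only crease $v$. Therefore $r_v=r_{u+1}$, and $[u,v]$ is a block. For every $L$, the
sequence $r_{i_1},\dots,r_{i_k}$ now starts and ends at $b$ and moves in steps of
$\pm1$. If it contains $r_i$, then it has at least $2|r_i-b|+1$ terms.
\end{proof}

\begin{lemma}
\label{lem:lower}
In every end-to-end state of a block $B$, every stamp $j$ has $c(j)\ge\delta_B(j)$.
\end{lemma}

\begin{proof}
The end stamps have depth zero, so let $j$ be any other stamp. Let $b$ be the base,
and put $d=|r_j-b|$ and $d'=|r_{j+1}-b|$, so that $\delta_B(j)=d+d'$. Consider the
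two horizontal lines at heights $h(j)\pm\frac12$. Each of the creases $j$ and $j+1$
crosses exactly one of them. Any other crease crosses both lines if it covers $j$,
and neither line if it does not.

If creases $j$ and $j+1$ cross different lines, then each line crosses $c(j)+1$
creases. Lemma~\ref{lem:line} gives $c(j)\ge2d$ and $c(j)\ge2d'$, and so $c(j)\ge
d+d'$.

If they cross the same line, then one of them ascends and the other descends. By
(W2), $d$ and $d'$ have different parity, so $2\max(d,d')\ge d+d'+1$. This line
crosses $c(j)+2$ creases, and Lemma~\ref{lem:line} gives
$c(j)+2\ge2\max(d,d')+1\ge d+d'+2$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Every block $B$ has an end-to-end state in which $c(j)=\delta_B(j)$ for every
stamp~$j$.
\end{lemma}

\begin{proof}
We use induction on the length of $B=[u,v]$. Suppose that its base $b$ is even; for
odd $b$, exchange up and down in what follows. Let $u+1=i_1<\dots<i_k=v$ be the
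creases of $B$ with winding $b$. Deleting them divides the stamps into consecutive
groups $G_0,G_1,\dots,G_k$, where $G_0=\{u\}$ and $G_k=\{v\}$.

Consider a group with more than one stamp. By (W1), the windings of its creases are
all larger than $b$ or all smaller than $b$, and its first and last creases have the
same winding $b'\in\{b-1,b+1\}$. It is therefore a block with base $b'$, and its
creases satisfy
\begin{equation}
\label{eq:step}
|r_i-b|=|r_i-b'|+1.
\end{equation}
Fold it by induction. Since $b'$ is odd, its first crease descends. Its first stamp
is thus at its top, and its last stamp is at its bottom.

Stack the groups in the order $G_0,G_1,\dots,G_k$ from bottom to top. Crease $i_t$
runs from the bottom stamp of $G_{t-1}$ to the top stamp of $G_t$. It ascends, as
(F1) requires, and its interval contains exactly the stamps of $G_{t-1}\cup G_t$.
So this interval contains the interval of each crease within those two groups, and
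is disjoint from the interval of each crease within any other group. The intervals
of $i_t$ and $i_{t'}$ are disjoint when $|t-t'|\ge2$, and $i_t$ and $i_{t+1}$ have
opposite parity by (W3). Creases within different groups have disjoint intervals.
Hence (F2) holds, and we have an end-to-end state.

A stamp that forms a group by itself is not covered, and has depth zero. Let $j$ be
a stamp of a larger group $G_t$. It is covered by $\delta_{G_t}(j)$ creases within
$G_t$. It is also covered by $i_t$ unless it is the first stamp of $G_t$, and by
$i_{t+1}$ unless it is the last. This adds one for each crease of $G_t$ incident to
$j$. By~\eqref{eq:step}, the total is $\delta_B(j)$.
\end{proof}

\section{Characterization of the Minimum Width}
\label{sec:formula}

We now remove the requirement that the two ends of the strip be extreme. For $0\le
u\le n$, let
\[
\beta_u=\min\bigl(\tau[0,u-1],\ \tau[u+1,n]\bigr)
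\]
be the thickness of the thinner of the two parts on either side of stamp $u$. For
integer sequences $a,f\in\Z^n$, define
\[
E_a(f)=\sum_{i=1}^{n}\alpha_i\,|a_i-f_i|+\sum_{u=1}^{n-1}\beta_u\,|f_{u+1}-f_u|.
\]
For unit thickness $\alpha_i=2$ and $\beta_u=\min(u,n-u)$, so $E_r$ is the
expression minimized in~\eqref{eq:unit}. We will need two lemmas. The first says
that an optimal $f$ changes value only where it agrees with the data, and the second
combines the foldings of adjacent substrips.

\begin{lemma}
\label{lem:touch}
Suppose that consecutive terms of $a\in\Z^n$ differ by at most one, and that no
change of a single term $f_i$ by one unit toward $a_i$ decreases $E_a(f)$. Then
$f_1=a_1$ and $f_n=a_n$. Moreover, whenever $f_u\ne f_{u+1}$ we have $f_u=a_u$ and
$f_{u+1}=a_{u+1}$.
\end{lemma}

\begin{proof}
We have $\beta_0=\beta_n=0$. Passing from $i-1$ to $i$ changes the two quantities
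in the definition of $\beta$ by $\tau_{i-1}$ and $\tau_i$, so
\[
|\beta_i-\beta_{i-1}|\le\max(\tau_{i-1},\tau_i)<\alpha_i\qquad(1\le i\le n).
\]
If $f_1\ne a_1$, then moving $f_1$ toward $a_1$ saves $\alpha_1$ and costs at most
$\beta_1<\alpha_1$. Thus $f_1=a_1$, and likewise $f_n=a_n$.

Suppose that $f_u<f_{u+1}$; the other case is symmetric. If $a_u>f_u$, then raising
$f_u$ saves $\alpha_u+\beta_u$ and costs at most $\beta_{u-1}$, which is smaller. If
$a_{u+1}<f_{u+1}$, then lowering $f_{u+1}$ saves $\alpha_{u+1}+\beta_u$ and costs at
most $\beta_{u+1}$, which is smaller. Therefore
$a_u\le f_u<f_{u+1}\le a_{u+1}\le a_u+1$, and this forces both equalities.
\end{proof}

\begin{lemma}
\label{lem:join}
Let $x<u<y$ and $r_u\ne r_{u+1}$. Let $h_1$ and $h_2$ be folded states of $[x,u]$ and
$[u,y]$, with $u$ extreme in both. Then $[x,y]$ has
\begin{enumerate}
\item a folded state of total width $W(h_1)+W(h_2)+\tau[x,u-1]$, in which $y$ is
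extreme if it is extreme in $h_2$; and
\item a folded state of total width $W(h_1)+W(h_2)+\tau[u+1,y]$, in which $x$ is
extreme if it is extreme in $h_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1) and (W2), one of the creases $u$ and $u+1$ ascends and the other descends. So
$u$ is at the bottom of both states or at the top of both, say at the bottom. For
the first part, stack $u$, then the other stamps of $h_1$ in their order, and then
the other stamps of $h_2$ in their order.

The new order restricts to $h_1$ and $h_2$, so it satisfies (F1), and (F2) can fail
only for one crease from each substrip. The interval of crease $u+1$ contains all
stamps of $[x,u]$. The interval of every other crease of $[u,y]$ lies above all of
them. Hence (F2) holds. The only new coverings are those of the stamps
$x,\dots,u-1$ by crease $u+1$, and the top stamp of $h_2$ is still on top. The second
part follows by exchanging the roles of $h_1$ and $h_2$.
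\end{proof}

\begin{theorem}
\label{thm:formula}
For every assignment and all positive thicknesses, the minimum total width of a
folded state of the strip is $\min_{f\in\Z^n}E_r(f)$.
\end{theorem}

\begin{proof}
First let $h$ be any folded state. We find $f$ with $E_r(f)\le W(h)$.

Let $u_0<v_0$ be the two extreme stamps. Suppose that $u_k>0$ has been defined and is
extreme in the restriction of $h$ to $[0,u_k]$. Let $u_{k+1}$ be the other extreme
stamp of that restriction; it is also extreme in the restriction to $[0,u_{k+1}]$.
Continue until reaching stamp $0$. In the same way, define $v_0<v_1<\cdots$ using the
restrictions to $[v_k,n]$, until reaching stamp $n$. The stamps
\[
0=u_p<\dots<u_1<u_0<v_0<v_1<\dots<v_q=n
\]
divide the strip into substrips, and $h$ is end-to-end on each of them. By
Lemma~\ref{lem:line} they are blocks. Let $f_i$ be the base of the block that contains
crease $i$. Then $f$ can change only at a dividing stamp $u$, where
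$|f_{u+1}-f_u|=|r_{u+1}-r_u|\le1$.

We count two kinds of coverings. By Lemma~\ref{lem:lower} and~\eqref{eq:blockcost},
the coverings of a stamp by a crease of the same block contribute at least
$\sum_i\alpha_i|r_i-f_i|$ to $W(h)$. For the second kind, let $k<p$ and let $B$ be the
block whose first stamp is $u_k$. By construction, every stamp $j<u_k$ lies strictly
between the two end stamps of $B$ in height. Since $j$ does not belong to $B$, some
crease of $B$ covers it. These coverings contribute at least
$\tau[0,u_k-1]\ge\beta_{u_k}$. Symmetrically, for $k<q$, the block whose last stamp is
$v_k$ covers all later stamps, contributing at least $\tau[v_k+1,n]\ge\beta_{v_k}$. No
pair of a crease and a stamp has been counted twice. Thus $W(h)\ge E_r(f)$.

Conversely, let $f$ minimize $E_r$. We construct a folded state of total width
$E_r(f)$. Call stamp $u$ a \emph{cut} if $f_u\ne f_{u+1}$. By Lemma~\ref{lem:touch},
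the cuts divide the strip into blocks, the value of $f$ on each block is its base,
and at each cut $|f_{u+1}-f_u|=|r_{u+1}-r_u|=1$. Fold each block by
Lemma~\ref{lem:upper}. By~\eqref{eq:blockcost}, the total widths of these states sum to
$\sum_i\alpha_i|r_i-f_i|$.

Call a cut $u$ \emph{early} if $\tau[0,u-1]\le\tau[u+1,n]$, and \emph{late} otherwise.
Every early cut precedes every late cut. Join the blocks at the early cuts, in
increasing order, by the first part of Lemma~\ref{lem:join}. After each join the last
stamp of the combined substrip is extreme, so the next join is possible. Then join at
the late cuts, in decreasing order, by the second part of the lemma. After each of
these joins the first stamp of the combined substrip is extreme. The substrip before a
late cut is either a single block or the result of the early joins, and in both cases
its last stamp is extreme. The join at an early cut $u$ adds $\tau[0,u-1]=\beta_u$, and
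the join at a late cut adds $\tau[u+1,n]=\beta_u$. The resulting folded state has total
width $E_r(f)$.
\end{proof}

\section{Algorithm to Find an Optimal Folding}
\label{sec:algorithm}

By Theorem~\ref{thm:formula}, it remains to minimize $E_r$ and to carry out the
construction efficiently. For an integer sequence $a$ and an integer $\lambda$, let
$a^\lambda$ be the binary sequence with $a^\lambda_i=1$ exactly when $a_i\ge\lambda$. A
\emph{run} of a sequence is a maximal interval on which it is constant.

\begin{lemma}
\label{lem:denoise}
A sequence $f\in\Z^n$ that minimizes $E_r$ can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Let $m$ and $M$ be the smallest and largest windings. For each $\lambda$ with
$m<\lambda\le M$, let $g_\lambda\in\{0,1\}^n$ minimize $E_{r^\lambda}$ among binary
sequences. The distance between two integers is the number of thresholds that separate
them. So every $f\in\Z^n$ satisfies
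\begin{equation}
\label{eq:thresholds}
E_r(f)=\sum_{\lambda\in\Z}E_{r^\lambda}(f^\lambda)
 \ \ge\sum_{\lambda=m+1}^{M}E_{r^\lambda}(g_\lambda).
\end{equation}
On the other hand $r=m+\sum_{\lambda=m+1}^M r^\lambda$, where $m$ is added to every
term. By the triangle inequality, the sequence $f=m+\sum_{\lambda=m+1}^M g_\lambda$ has
cost at most the right side of~\eqref{eq:thresholds}. It is therefore optimal.

Moving a term of $g_\lambda$ toward the corresponding term of $r^\lambda$ keeps it
binary, so Lemma~\ref{lem:touch} applies: $g_\lambda$ is constant on each run of
$r^\lambda$. By (W1), at each position $u$ at most one of the sequences $r^\lambda$
changes. Hence these $M-m\le n-1$ sequences have at most $2n-2$ runs in total, and one
scan of $r$ lists the runs of all of them.

To find $g_\lambda$, we choose one bit for each run of $r^\lambda$. Disagreeing with a
run costs the sum of $\alpha_i$ over the run, which prefix sums give in constant time.
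Choosing different bits for two runs that meet at position $u$ costs $\beta_u$. A
dynamic program with two states per run finds the best choice, in time linear in the
number of runs. Finally $f_1=r_1$, and $f_{u+1}-f_u$ is the change at $u$ in the only
$g_\lambda$ that can change there. So $f$ is recovered in $O(n)$ time.
\end{proof}

\begin{theorem}
\label{thm:linear}
Given a strip with $n$ assigned creases, a folded state of minimum total width can be
constructed in $O(n)$ time.
\end{theorem}

\begin{proof}
Compute $f$ by Lemma~\ref{lem:denoise}, and follow the construction in the proof of
Theorem~\ref{thm:formula}, storing each folded state as a doubly linked list from bottom
to top. The windings lie between $-n$ and $n$, so one scan gives each crease a pointer to
the next crease with the same winding. In a call to Lemma~\ref{lem:upper}, these pointers
list $i_1,\dots,i_k$, and the lists for the groups are concatenated, in $O(k)$ time apart
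from the recursive calls. Each crease occurs among $i_1,\dots,i_k$ in exactly one call.
Each use of Lemma~\ref{lem:join} splices one list into another next to an end, in constant
time.
\end{proof}

The formula also lets us optimize over the assignment.

\begin{theorem}
\label{thm:partial}
Given a strip in which only some creases are assigned, we can find in $O(n^2)$ time a
completion of the assignment and a folded state that together minimize the total width.
\end{theorem}

\begin{proof}
We minimize $E_r(f)$ over both $s$ and $f$. Put $d_i=r_i-f_i$. By (W1),
\[
f_{i+1}-f_i=(s_i+s_{i+1})/2-(d_{i+1}-d_i),
\]
so each term of $E_r(f)$ depends only on one or two consecutive pairs $(s_i,d_i)$. In an
optimal solution, Lemma~\ref{lem:touch} shows that $|f_{i+1}-f_i|\le1$, and that each
$f_i$ is the winding of some crease, so $|d_i|\le n$. We can therefore find an optimum as
a shortest path through the states $(i,s_i,d_i)$, allowing only the permitted values of
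$s_i$. This graph is acyclic and has $O(n^2)$ states, each with at most six successors.
Apply Theorem~\ref{thm:linear} to the resulting assignment.
\end{proof}

\begin{corollary}
\label{cor:size}
For unit thickness, every assignment of $n$ creases has a folded state of total width at
most $\lfloor n^2/4\rfloor$. The minimum equals this bound exactly when all creases have
the same assignment. For a uniformly random assignment, the expected minimum is
$\Theta(n^{3/2})$.
\end{corollary}

\begin{proof}
Taking $f=r$ costs at most $\sum_u\min(u,n-u)=\lfloor n^2/4\rfloor$, and strictly less if
$s_u\ne s_{u+1}$ for some $u$. If $s$ is constant, then each $u\in\{1,\dots,n-1\}$ is the
only change in one of the sequences $r^\lambda$. The corresponding $g_\lambda$ either
changes at $u$ or disagrees with a whole run. It costs at least $\min(u,n-u)$ in both
cases, so \eqref{eq:thresholds} gives equality.

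For a random assignment and $i<j$, the difference $r_j-r_i$ is within one of
$\rho_j-\rho_i$, whose expected absolute value is $\Theta(\sqrt{j-i})$. Taking every $f_i$
equal to $r_1$ gives the upper bound $O(n^{3/2})$. For the lower bound let
$k=\lfloor n/4\rfloor$, and sum the inequalities
\[
|r_{i+k}-r_i|\le|r_i-f_i|+|r_{i+k}-f_{i+k}|+\sum_{u=i}^{i+k-1}|f_{u+1}-f_u|
\]
over $k<i\le2k$. Each index $u$ occurs at most $k$ times and has $\beta_u\ge k$, so the
right sides sum to at most $E_r(f)$, for every $f$. The sum of the left sides has
expectation $\Omega(n^{3/2})$.
\end{proof}

\section{Closed Strips}
\label{sec:closed}

A \emph{closed strip} has an even number $n$ of creases and $n$ stamps, with stamp $n$
identified with stamp $0$. Its folded states are again defined by (F1) and (F2). They
describe the flat foldings of a single vertex surrounded by $n$ equal angles. In this
section all stamps have unit thickness.

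The side view of a folded state is now a simple polygon, so $s_1+\dots+s_n=\pm2$; this is
Maekawa's theorem. Turning the order of the stack upside down negates $s$ and preserves
the widths, so we assume that the sum is $+2$. Extend $s$ periodically to all integer
indices, and extend $\rho$ and $r$ accordingly, so that $r_{i+n}=r_i+2$. Define
\[
m_\lambda(u)=\bigl|\{i\le u: r_i\ge\lambda\}\bigr|+\bigl|\{i>u: r_i<\lambda\}\bigr|,
\qquad
\mu_\lambda=\min_{u\in\Z}m_\lambda(u).
\]
These numbers are finite, and $m_{\lambda+2}(u+n)=m_\lambda(u)$.

\begin{theorem}
\label{thm:closed}
The minimum total width of a closed strip with $s_1+\dots+s_n=2$ is
$n-2+2(\mu_0+\mu_1)$. An optimal folded state can be constructed in $O(n)$ time.
\end{theorem}

\begin{proof}
Suppose that $\dots<u_0<u_1<u_2<\cdots$ are integers with $u_{\lambda+2}=u_\lambda+n$, and
let $f_i=\lambda$ for $u_\lambda<i\le u_{\lambda+1}$. The pairs $(i,\lambda)$ with
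$r^\lambda_i\ne f^\lambda_i$ are invariant under $(i,\lambda)\mapsto(i+n,\lambda+2)$.
Counting their orbits in two ways gives
\begin{equation}
\label{eq:orbits}
\sum_{i=u_0+1}^{u_0+n}|r_i-f_i|=m_0(u_0)+m_1(u_1).
\end{equation}

For the lower bound, take any folded state, and let its extreme stamps have indices
$u<v<u+n$. Its restrictions to $[u,v]$ and $[v,u+n]$ are end-to-end, so these are blocks,
with some bases $b$ and $b'$. By (W1), both $b'-b=r_{v+1}-r_v$ and
$b+2-b'=r_{u+n+1}-r_{u+n}$ are at most one, so $b'=b+1$. Set $u_b=u$ and $u_{b+1}=v$, and
extend periodically. By Lemma~\ref{lem:lower}, \eqref{eq:blockcost},
and~\eqref{eq:orbits}, the coverings within the two blocks number at least
$2(\mu_0+\mu_1)$. Each of the $n-2$ stamps that are not extreme is also covered by a crease
of the block that does not contain it.

For the upper bound, choose $u_0$ and $u_1$ to minimize $m_0$ and $m_1$, and set
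$u_{\lambda+2}=u_\lambda+n$ for all $\lambda$. The difference $m_\lambda(u)-m_\lambda(u-1)$
is $+1$ if $r_u\ge\lambda$, and is $-1$ otherwise. Minimality and (W1) therefore give
\[
r_{u_\lambda}=\lambda-1,\qquad r_{u_\lambda+1}=\lambda.
\]
In particular $u_\lambda\ne u_{\lambda+1}$. Also $\rho_{u_\lambda}=\lambda$, so
$u_\lambda\equiv\lambda\pmod2$.

We claim that $u_\lambda<u_{\lambda+1}$. Otherwise, consider the creases $i$ with
$u_{\lambda+1}<i\le u_\lambda$. By the minimality of $u_\lambda$, at most half of them have
$r_i\ge\lambda$. By the minimality of $u_{\lambda+1}$, at least half of them have
$r_i\ge\lambda+1$. So none has winding $\lambda$. But the first has winding $\lambda+1$ and
the last has winding $\lambda-1$, contradicting (W1).

Thus $B_0=[u_0,u_1]$ and $B_1=[u_1,u_2]$ are blocks with bases $0$ and $1$. Fold them by
Lemma~\ref{lem:upper}. In both, the stamp $u_0$ (which is also $u_2$) is at the bottom and
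$u_1$ is at the top. Stack $u_0$, then the inner stamps of $B_0$, then the inner stamps of
$B_1$, and then $u_1$, keeping the order within each block.

Condition (F1) holds, and we check (F2) for one crease from each block. The creases of $B_0$
other than its last lie within the lower part of the stack, formed by $u_0$ and the inner
stamps of $B_0$. The creases of $B_1$ other than its last lie within the remaining upper part.
The interval of crease $u_1$, the last of $B_0$, contains the whole upper part. The interval
of crease $u_2$, the last of $B_1$, contains the whole lower part. These two creases have
opposite parity, so (F2) holds. Each inner stamp is covered by exactly one crease of the other
block. By~\eqref{eq:blockcost} and~\eqref{eq:orbits}, the total width is
$n-2+2(\mu_0+\mu_1)$.

It remains to find $u_0$ and $u_1$. Each position $u\in\{1,\dots,n\}$ with $r_u\ne r_{u+1}$ has
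exactly one translate $u+kn$ at which $r^0$ or $r^1$ changes, and $|k|=O(n)$. These translates
are all the changes of the two sequences. Bucket sorting by $k$ lists them in order in $O(n)$
time. Between consecutive changes $m_\lambda$ is linear, with slope $\pm1$, so a scan of each
list finds its minimum. The blocks are then folded in linear time as in
Theorem~\ref{thm:linear}.
\end{proof}

\end{document}
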